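# Sharp and Intrinsic Algebraic Criteria for Classifying Directed Graphical Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two directed acyclic graphical models (DAGs) are isomorphic if they describe the same distributions once the variables are relabeled. Roozbehani and Polyanskiy showed that this happens exactly when their Gaussian varieties satisfy the same permutation-invariant equations. This paper strengthens that criterion in two ways. First, the degree up to which the equations must be compared is determined exactly for every sufficiently large number $n$ of nodes. It is $\binom n2\lceil n/2\rceil\binom{n-2}{\lceil n/2\rceil-1}$. Second, both the permutations and the ambient space can be discarded. The singular matrices of the model, viewed as an abstract variety, determine the isomorphism class, and so does an explicit finite-dimensional algebra. Finally, two conjectures of Sullivant are settled: DAG varieties need be neither normal nor Cohen–Macaulay, and their ideals are almost never generated by conditional independence relations.

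## 1. Introduction

Here are two DAGs on four variables:

$$G:\quad 1\to2\quad\ 3\to4,\qquad\qquad G':\quad 1\to2\leftarrow3\quad\ 4. \tag{1}$$

No relabeling turns one model into the other. Yet in both cases the Gaussian covariance matrices are Zariski dense in a linear space $\mathbb C^6$. A difference appears among the singular matrices. On the two spaces the determinant restricts to

$$(\sigma_{11}\sigma_{22}-\sigma_{12}^2)(\sigma_{33}\sigma_{44}-\sigma_{34}^2)\quad\text{and}\quad \sigma_{44}(\sigma_{11}\sigma_{22}\sigma_{33}-\sigma_{11}\sigma_{23}^2-\sigma_{33}\sigma_{12}^2),$$

so we see two quadrics in one case, and a hyperplane and a cubic in the other. This paper asks: *how much algebraic information is needed to recover a DAG up to isomorphism?*

Roozbehani and Polyanskiy [15] gave a first answer. Let $\mathfrak p_G$ be the ideal of the Gaussian model, and let $\Pi$ be the group of permutations of the variables. Their main theorem [15, Theorem 3] is

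$$G\sim G'\iff \mathfrak p_G\cap\mathbb C[\Sigma]^\Pi=\mathfrak p_{G'}\cap\mathbb C[\Sigma]^\Pi. \tag{2}$$

They obtain $\mathfrak p_G$ by saturating a conditional independence ideal, as conjectured by Sullivant [17]. Boege, Kubjas, Misra and Solus [2] noted inaccuracies in that saturation argument and proved a more general statement. Our proofs use neither (2) nor saturation.

Criterion (2) comes with no degree bound, and it depends on the embedding of the model in a space with a given $\Pi$-action. We address both points. The results concern what determines a model, and we make no claim about running time.

Equivalence of *labeled* models has combinatorial descriptions [20], and van Ommen [13] gave a randomized test of algebraic equivalence for bow-free mixed graphs. The work closest to our intrinsic criterion is that of Draisma, Kuhnt and Zwiernik [4] and Draisma and Zwiernik [5]. They determine the linear changes of variables that preserve a Gaussian graphical model, using conjugacy of maximal tori. We borrow that idea, which also appears in the isomorphism problem for monoid rings [7]. In their setting the group lies in $GL_n$, where the diagonal torus is automatically maximal. For the automorphism group of an abstract DAG variety this is false, as (1) shows, and we prove that it becomes true on the singular matrices. Entrywise scalings that preserve conditional independence are studied in [10]. The fact that matrices near the identity detect edges and v-structures underlies [6].

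To our knowledge, the following are new:

- the exact degree at which (2) becomes valid, for all large $n$;
- a classification of DAGs by abstract isomorphism of varieties or algebras;
- a disproof of Conjecture 3.4 and a proof of Conjecture 3.5 in [17].

### 1.1 Preliminaries

Let $G$ be a DAG on $[n]$, $n\ge2$, with edge set $E$. A *relation* is a symbol $r=(ij|K)$, where $ij$ is an unordered pair of distinct nodes and $K\subset[n]\setminus\{i,j\}$. Its *level* is $|K|$. We call $K$ a *separator* of $ij$ if it $d$-separates $i$ from $j$, and write $\mathcal C_G$ for the set of relations with this property.

**Definition 1.** DAGs $G,G'$ on $[n]$ are *equivalent* if $\mathcal C_G=\mathcal C_{G'}$, that is, if they have the same compatible distributions. They are *isomorphic*, written $G\sim G'$, if $\pi G$ is equivalent to $G'$ for some permutation $\pi$.

The Gaussian model is parametrized by the ring map

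$$\varphi_G:\mathbb C[\Sigma]\to\mathbb C[\omega,\lambda],\qquad \sigma\mapsto(I-\Lambda)^{-T}\Omega(I-\Lambda)^{-1}.$$

Here $\sigma$ is a generic symmetric matrix, $\Omega=\mathrm{diag}(\omega_v)$, and $\Lambda$ has an indeterminate $\lambda_{uv}$ for each edge $u\to v$. Put $\mathfrak p_G=\ker\varphi_G$ and $X_G=V(\mathfrak p_G)$. To $r=(ij|K)$ we attach the minor $m_r=|\sigma_{iK,jK}|$, with $i$ and $j$ listed first and $K$ in the same order in rows and columns. It has degree $|K|+1$.

We use three standard facts.

**(F1)** [17, 18] We have $m_r\in\mathfrak p_G$ if and only if $r\in\mathcal C_G$. Equivalent DAGs have the same ideal $\mathfrak p_G$, and $\dim X_G=n+|E|$.

**(F2)** [20] A pair has a separator if and only if it is nonadjacent. Let $i-k-j$ be a path with $i,j$ nonadjacent. If it is a *v-structure* $i\to k\leftarrow j$, then $k$ lies in no separator of $ij$. Otherwise $k$ lies in all of them. Two DAGs are equivalent if and only if they have the same skeleton and v-structures.

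**(F3)** [9, Proposition 3.25] A set $K$ is a separator of $ij$ if and only if it separates $i$ from $j$ in the moral graph of the smallest ancestral set containing $i,j,K$.

Passing to an induced subgraph only removes nodes and edges from this moral graph. So (F3) has the following consequences (compare [19]).

1. If $K$ is a separator of $ij$ in $G$ and $i,j\in W$, then $K\cap W$ is a separator in the induced subgraph $G[W]$.
2. Let $i,j$ be nonadjacent, with $i$ before $j$ in a topological order, and let $B$ consist of the nodes before $j$ other than $i$. Then $B$ is a separator of $ij$, and so is $K\cap B$ for every separator $K$. Here we use that $B\cup\{i,j\}$ is ancestral and contains no child of $j$.

### 1.2 Notation

- $\Sigma$ is the space of complex symmetric $n\times n$ matrices, $\mathfrak m$ is the ideal of its origin, and $\delta=\det\sigma$.
- $J_G=\langle m_r:r\in\mathcal C_G\rangle\subset\mathfrak p_G$ is the ideal of implied relations.
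- $\Pi$ acts by $\pi\sigma_{ij}=\sigma_{\pi(i)\pi(j)}$, so $\pi m_r=m_{\pi r}$. The invariants of degree at most $d$ form $\mathbb C[\Sigma]^\Pi_{\le d}$.
- $\partial X_G=X_G\cap\{\delta=0\}$, with its reduced structure, is the *boundary* of $X_G$.
- The *multidegree* is given by $\deg\sigma_{ij}=e_i+e_j$, $\deg\omega_v=2e_v$ and $\deg\lambda_{uv}=e_v-e_u$. The map $\varphi_G$ preserves it.
- A *trek* is a path with no collider. For $i\ne j$, (F1) says that $\sigma_{ij}\notin\mathfrak p_G$ exactly when a trek joins $i$ and $j$.
- $c\circ x$ is the entrywise product of matrices.

### 1.3 Overview of main results

**Problem 1.** Find the least degree $D(n)$ such that (2) holds for all DAGs on $n$ nodes with $\mathbb C[\Sigma]^\Pi_{\le D(n)}$ in place of $\mathbb C[\Sigma]^\Pi$.

Theorem 1 shows that, for all large $n$,

$$D(n)=L_n:=\binom n2\Big\lceil\frac n2\Big\rceil\binom{n-2}{\lceil n/2\rceil-1}\sim\frac{2^n n^{5/2}}{8\sqrt{2\pi}}.$$

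For every $n$ it gives $D(n)$ within a factor $O(\sqrt n)$. Any classification by invariant equations therefore needs exponential degree, which motivates the next problem.

**Problem 2.** Classify DAGs without reference to $\Pi$, using equations of small degree.

Theorem 2 shows that

$$G\sim G'\iff\partial X_G\cong\partial X_{G'}\iff A_G\cong A_{G'},\qquad A_G:=\mathbb C[\Sigma]/(J_G+\langle\delta\rangle+\mathfrak m^{n+1}).$$

The isomorphisms are arbitrary ones of varieties and of $\mathbb C$-algebras. The determinant cannot be omitted, and the exponent $n+1$ cannot be lowered.

Section 3 treats the singularities of $X_G$ and the two conjectures of Sullivant.

## 2. Main results

### 2.1 Invariants from families of minors

A family $\mathcal F$ of relations *distinguishes $G$ from $G'$* if it is disjoint from $\mathcal C_{G'}$ and meets $\mathcal C_{\pi G}$ for every $\pi$. Its *weight* is $w(\mathcal F)=\sum_{r\in\mathcal F}\deg m_r$.

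**Proposition 1.** *Suppose $\mathcal F$ distinguishes $G$ from $G'$.*

*(a) There is an invariant in $J_G\setminus\mathfrak p_{G'}$ of degree at most $w(\mathcal F)+\binom n2$.*

*(b) If $\mathcal F$ consists of all relations outside $\mathcal C_{G'}$ whose level lies in a given set, then degree $w(\mathcal F)$ suffices.*

*Proof.* Let $F=\prod_{r\in\mathcal F}m_r$. Then $\pi F\in J_G$ for every $\pi$. Also $F\notin\mathfrak p_{G'}$, by (F1) and primality.

(a) The variety $X_{G'}$ is irreducible and contains the diagonal matrices. So it has a point $x$ with distinct diagonal entries and $F(x)\ne0$. Put $h=\prod_{i<j}(\sigma_{ii}-x_{jj})$. Every $\pi\neq1$ has $\pi(i)>i$ for some $i$, and hence $(\pi h)(x)=0$. The invariant $\sum_\pi\pi(Fh)$ lies in $J_G$ and takes the value $F(x)h(x)\neq0$ at $x$.

(b) For each $\pi$, the family $\pi\mathcal F$ either equals $\mathcal F$ or meets $\mathcal C_{G'}$. Thus $\sum_\pi\pi F$ is congruent modulo $\mathfrak p_{G'}$ to a positive multiple of $F$. ∎

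The relations of level $k$ have total weight $\binom n2\ell_k$, where $\ell_k=(k+1)\binom{n-2}k$. We have

$$\frac{\ell_{k+1}}{\ell_k}=1+\frac{(k+2)(n-2-2k)-1}{(k+1)^2}.$$

The numerator is a nonzero integer, and it is positive exactly when $k\le(n-3)/2$. So $\ell_k$ has its unique maximum at $k^*=\lceil n/2\rceil-1$, and

$$\tbinom n2\ell_{k^*}=L_n,\qquad \tbinom n2\ell_k\le(1-n^{-2})L_n\quad(k\ne k^*). \tag{3}$$

### 2.2 The degree of the invariant criterion

Only levels near $n/2$ carry appreciable weight. Put $t=n^{2/3}$, and call a level $k$ *central* if $|k-n/2|\le t$. A nonadjacent pair is *soft* if it has a separator of noncentral size, and *hard* otherwise. The next proposition shows that the separators of hard pairs are all close to one another.

**Proposition 2.** *Suppose $t\ge3$. For every DAG $G$ there is a set $P_G\subset[n]$ such that $|K\triangle P_G|\le6t$ for every separator $K$ of every hard pair.*

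*Proof.* Fix a topological order and let $P_G$ consist of the first $\lfloor n/2\rfloor$ nodes. Let $K$ be a separator of a hard pair $ij$, and take $B$ as in the second consequence of (F3). The sets $K$, $B$ and $K\cap B$ are separators, so their sizes are central. Hence

$$|K\triangle B|=|K|+|B|-2|K\cap B|\le4t.$$

Since $B\cup\{i\}$ is an initial segment of the order, $|B\triangle P_G|\le t+5/2$. Adding the two bounds proves the claim. ∎

**Theorem 1.** *For every $n\ge2$,*

$$L_n\le D(n)\le\tbinom n2\,n\,2^{n-3}.$$

*For all sufficiently large $n$, we have $D(n)=L_n$. The same statements hold if $\mathfrak p_G,\mathfrak p_{G'}$ are replaced by $J_G,J_{G'}$ in (2).*

*Proof.* Isomorphic DAGs clearly have the same invariants in either ideal.

*Lower bound.* Fix $r=(ij|K)$ of level $k^*$. Order the nodes as $K$, then $i$, then $j$, then the rest. Let $G$ have all forward edges except $i\to j$. By (F1), $\mathfrak p_G$ has height one and contains $m_r$.

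The minor $m_r$ is irreducible. This is clear for $K=\emptyset$. Otherwise

$$m_r=\sigma_{ij}|\sigma_{KK}|-\sigma_{iK}\,\mathrm{adj}(\sigma_{KK})\,\sigma_{Kj}$$

is linear in $\sigma_{ij}$. Its leading coefficient $|\sigma_{KK}|$ is irreducible and does not divide the second term, which is nonzero and has smaller degree in the entries of $\sigma_{KK}$. Hence $\mathfrak p_G=J_G=\langle m_r\rangle$.

An invariant in this ideal is divisible by every minor of level $k^*$. These minors have distinct multidegrees, so a nonzero such invariant has degree at least $L_n$. Below that degree $G$ cannot be told apart from the complete DAG, whose ideal is zero.

*Upper bound for all $n$.* Let $G\not\sim G'$. It suffices to find an invariant of the stated degree in $J_G\setminus\mathfrak p_{G'}$, possibly after exchanging $G$ and $G'$.

Assume $|\mathcal C_G|\ge|\mathcal C_{G'}|$. Then no $\mathcal C_{\pi G}$ is contained in $\mathcal C_{G'}$, so the complement of $\mathcal C_{G'}$ distinguishes $G$ from $G'$. Its weight is at most $\binom n2\sum_k\ell_k=\binom n2n2^{n-3}$, and Proposition 1(b) applies.

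*Upper bound for large $n$.* Let $N_k(G)$ be the number of relations of level $k$ in $\mathcal C_G$. There are three cases.

**Case 1: $N_k(G)\ne N_k(G')$ for some $k$.** Assume $N_k(G)>N_k(G')$. The relations of level $k$ outside $\mathcal C_{G'}$ distinguish $G$ from $G'$. Proposition 1(b) and (3) give degree at most $L_n$.

**Case 2: the counts agree and vanish for all $k\neq k^*$.** Each $\mathcal C_{\pi G}$ has the same size as $\mathcal C_{G'}$ and differs from it. So the argument of Case 1 applies with $k=k^*$.

**Case 3: the counts agree and $N_k(G)>0$ for some $k\ne k^*$.** Assume $|E|\le|E'|$. If $G$ has a hard pair, fix a relation $r_1=(i_1j_1|K_1)\in\mathcal C_G$ on a hard pair. Choose it with level $k_1\ne k^*$ if possible. Define three families:

- $\mathcal F_0$ consists of all relations of noncentral level.
- $\mathcal F_1$ consists of the relations of level $k_1$ whose pair is not soft in $G'$. It is empty if $G$ has no hard pair.
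- $\mathcal F_2$ consists of the relations $(ij|K)$ with $|K\triangle P_{G'}|\le18t$.

Put $\mathcal F=(\mathcal F_0\cup\mathcal F_1\cup\mathcal F_2)\setminus\mathcal C_{G'}$.

We first bound the weight. If $k_1\ne k^*$, then $w(\mathcal F_1)\le(1-n^{-2})L_n$ by (3). If $k_1=k^*$, then the relations of $G$ at other levels lie on soft pairs, so $G$ has a noncentral relation. The counts agree, so $G'$ has a soft pair. This pair is omitted from $\mathcal F_1$, and the same bound holds.

Hoeffding's inequality and the size of a Hamming ball give

$$w(\mathcal F_0)\le n^3\,2^{n+1}e^{-2n^{1/3}},\qquad w(\mathcal F_2)\le n^3(n+1)^{18t}.$$

Both are $o(2^n)$, whereas $n^{-2}L_n$ has order $2^n\sqrt n$. Thus $w(\mathcal F)+\binom n2\le L_n$ for large $n$. By Proposition 1(a), it remains to show that $\mathcal F$ distinguishes $G$ from $G'$.

Suppose that $\mathcal C_H\cap\mathcal F=\emptyset$ for some $H=\pi G$. Every noncentral relation of $H$ then belongs to $\mathcal C_{G'}$. As the counts agree, $H$ and $G'$ have the same noncentral relations, and hence the same soft pairs.

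If $H$ has a hard pair, consider $\pi r_1$. Its pair is hard in $H$, so it is not soft in $G'$. Thus $\pi r_1\in\mathcal F_1$, which forces $\pi r_1\in\mathcal C_{G'}$. The pair is therefore hard in $G'$, and $|\pi K_1\triangle P_{G'}|\le6t$. By Proposition 2 applied to $H$, every separator of a hard pair of $H$ is within distance $12t$ of $\pi K_1$. All relations of $H$ on hard pairs thus lie in $\mathcal F_2$, and hence in $\mathcal C_{G'}$.

So every nonadjacent pair of $H$, soft or hard, has a separator common to $H$ and $G'$. By (F2), the skeleton of $G'$ is contained in that of $H$. The two are equal because $|E|\le|E'|$. The common separators then show that the v-structures agree. Hence $H$ is equivalent to $G'$, a contradiction. ∎

**Remark 1.** The upper bound for all $n$ already implies (2). The invariants we construct lie in $J_G$, so no saturation is needed to obtain them.

### 2.3 The boundary of a DAG variety

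Since $\varphi_G(\delta)=\omega_1\cdots\omega_n$, the radical ideal

$$\mathfrak b_G=\varphi_G^{-1}\langle\omega_1\cdots\omega_n\rangle$$

contains $\mathfrak p_G+\langle\delta\rangle$. It therefore contains the ideal of $\partial X_G$.

**Definition 2.** A multihomogeneous ideal $\mathfrak a$ is *admissible* for $G$ if

$$J_G+\langle\delta\rangle\subset\mathfrak a\subset\mathfrak b_G+\mathfrak m^{n+1}.$$

The ideals defining $\partial X_G$ and $A_G$ are admissible. We first show that an admissible ideal has no unexpected elements of low degree.

**Proposition 3.** *Let $\mathfrak a$ be admissible, and let $f\in\mathfrak a$ be homogeneous.*

*(a) If $\deg f<n$, then $f\in\mathfrak p_G$.*

*(b) If $f$ has multidegree $(2,\dots,2)$, then $f\in\mathbb C\delta+\mathfrak p_G$.*

*Proof.* In both cases $f\in\mathfrak b_G$. The polynomial $\varphi_G(f)$ is homogeneous of degree $\deg f$ in $\omega$, and it is divisible by $\omega_1\cdots\omega_n$. This proves (a).

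In case (b), $\varphi_G(f)=\omega_1\cdots\omega_n\,g(\lambda)$ with $g$ of multidegree zero. The linear form sending $e_v$ to the position of $v$ in a topological order is positive on every $\deg\lambda_{uv}$. So $g$ is constant. ∎

We next need some test points. Let $\tau=(v_0,\dots,v_l)$ be a trek and let $s\in\mathbb C$. Set $\lambda=s$ on the edges of $\tau$ and $\lambda=0$ elsewhere. Set $\omega=1-s^2$ at the heads of these edges and $\omega=1$ elsewhere. The resulting point $x(\tau,s)\in X_G$ has entries

$$x_{v_av_b}=s^{|a-b|},$$

and it agrees with the identity matrix in all other positions.

A *multiplier* is a symmetric matrix with nonzero entries and unit diagonal.

**Proposition 4.** *(a) Only finitely many multipliers $c$ satisfy both of the following: $c_{ij}=1$ whenever no trek joins $i$ and $j$, and $\det(c\circ x)=\det x$ for all $x\in X_G$.*

*(b) Let $c,c'$ be multipliers. Suppose that $m_r(c\circ x)=0$ for all $r\in\mathcal C_G$ and $x\in X_{G'}$. Suppose also that $m_r(c'\circ x)=0$ for all $r\in\mathcal C_{G'}$ and $x\in X_G$. Then $G$ and $G'$ are equivalent.*

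*Proof.* (a) We show that $c_{ij}$ takes finitely many values, by induction on the length $l$ of a shortest trek $\tau$ from $i$ to $j$. Every other pair of nodes on $\tau$ is joined by a shorter trek. Fix one of the finitely many choices for the entries of $c$ on those pairs.

For $x=x(\tau,s)$, the determinant $\det(c\circ x)$ is now a quadratic polynomial in $c_{ij}$. Its leading coefficient is $-s^{2l}$ times the principal minor of $c\circ x$ that omits $i$ and $j$. This minor tends to $1$ as $s\to0$. So for small $s\ne0$, the equation $\det(c\circ x)=\det x$ leaves at most two values of $c_{ij}$.

(b) Suppose $i,j$ are adjacent in $G'$ but not in $G$. Take $r=(ij|K)\in\mathcal C_G$, and let $\tau$ be the edge $ij$ of $G'$. Then $m_r(c\circ x(\tau,s))=c_{ij}s$, which is not identically zero. This is a contradiction. By symmetry, the skeletons agree.

Suppose next that $\tau=(i,k,j)$ is a v-structure of $G$ but not of $G'$. Then $\tau$ is a trek in $G'$. Take $r=(ij|K)\in\mathcal C_G$. By (F2), $k\notin K$, so $m_r(c\circ x(\tau,s))=c_{ij}s^2$, again a contradiction. By symmetry, the v-structures agree, and (F2) finishes the proof. ∎

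### 2.4 Intrinsic classification

We use two published results.

- If two connected graded algebras, finitely generated in degree one, are isomorphic as algebras, then they are isomorphic as graded algebras (Bell and Zhang [1, Theorem 0.1]).
- All maximal tori of a complex linear algebraic group are conjugate [3, Corollary 11.3].

**Theorem 2.** *Let $G,G'$ be DAGs on $n,n'\ge2$ nodes. The following are equivalent:*

*(a) $n=n'$ and $G\sim G'$.*

*(b) $\partial X_G$ and $\partial X_{G'}$ are isomorphic affine varieties.*

*(c) $A_G$ and $A_{G'}$ are isomorphic $\mathbb C$-algebras.*

*(d) There are ideals $\mathfrak a,\mathfrak a'$, admissible for $G,G'$ respectively, whose quotient rings are isomorphic $\mathbb C$-algebras.*

*Proof.* Relabeling shows that (a) implies (b) and (c), and each of these implies (d). Assume (d), and call the quotient rings $A$ and $A'$. By the theorem of Bell and Zhang, there is a graded isomorphism $\psi:A\to A'$.

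*Step 1: the diagonal torus.* By Proposition 3(a), the linear forms in $\mathfrak a$ lie in $\mathfrak p_G$. The linear part of $\mathfrak p_G$ is spanned by variables, and these belong to $J_G$. Hence $A_1$ has a basis consisting of the $\sigma_{ii}$ and of those $\sigma_{ij}$ for which a trek joins $i$ and $j$.

The graded automorphisms of $A$ form a closed subgroup $\Gamma\subset GL(A_1)$. It contains the $n$-dimensional torus $T$ of scalings $\sigma_{ij}\mapsto z_iz_j\sigma_{ij}$. The weights $e_i+e_j$ of $T$ on $A_1$ are distinct. Define $\Gamma'$ and $T'$ for $A'$ in the same way.

For a multiplier $c$, let $\mu_c$ be the automorphism $\sigma_{ij}\mapsto c_{ij}\sigma_{ij}$ of $\mathbb C[\Sigma]$.

*Step 2: $T$ is a maximal torus of $\Gamma$.* An element of $\Gamma$ that commutes with $T$ is diagonal in the above basis. After multiplication by an element of $T$, it fixes every $\sigma_{ii}$. It is then induced by some $\mu_c$, where $c_{ij}=1$ for pairs not joined by a trek.

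This $\mu_c$ preserves $\mathfrak a$, so $\mu_c(\delta)\in\mathfrak a$. By Proposition 3(b), there is a constant $\kappa$ with

$$\det(c\circ x)=\kappa\det x\qquad(x\in X_G).$$

Taking $x=I$ gives $\kappa=1$. By Proposition 4(a), there are only finitely many such $c$. So $T$ has finite index in its centralizer, and is therefore maximal. The same holds for $T'$.

*Step 3: $\psi$ can be taken to be a relabeling followed by a multiplier.* The tori $T$ and $\psi^{-1}T'\psi$ are both maximal in $\Gamma$, so they are conjugate. In particular $n=n'$. After composing $\psi$ with an element of $\Gamma$, we may assume $\psi T\psi^{-1}=T'$.

Now $\psi$ maps weight lines to weight lines. The induced linear isomorphism of rational character groups carries the weights of $A_1$ onto those of $A'_1$. Both sets of weights have as convex hull the simplex with vertices $2e_1,\dots,2e_n$. So this linear map permutes the $e_i$.

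Relabel $G'$ to make the permutation trivial, and compose $\psi$ with a suitable element of $T'$. Then $\psi$ is induced by $\mu_c$ for a multiplier $c$, and $\mu_c(\mathfrak a)=\mathfrak a'$.

*Step 4: conclusion.* For $r\in\mathcal C_G$, the polynomial $\mu_c(m_r)$ lies in $\mathfrak a'$ and has degree at most $n-1$. By Proposition 3(a), it vanishes on $X_{G'}$. The same argument applies to $\mu_c^{-1}$ with the two graphs exchanged. By Proposition 4(b), $G$ is equivalent to the relabeled $G'$. ∎

**Remark 2.** It follows that $G\sim G'$ whenever some isomorphism $X_G\to X_{G'}$ maps the singular matrices onto the singular matrices. Examples are a linear change of variables $x\mapsto gxg^T$ with $g\in GL_n(\mathbb C)$, and any isomorphism that preserves the determinant, and hence the Gaussian entropy.

**Example 1** (Sharpness). For $n\ge4$, add $n-4$ isolated nodes to the DAGs in (1). In both graphs no trek joins a nonadjacent pair. So $J_G=\mathfrak p_G$ and $J_{G'}=\mathfrak p_{G'}$ are generated by variables, and

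$$X_G\cong X_{G'}\cong\mathbb C^{n+2},\qquad G\not\sim G'.$$

Thus the determinant cannot be dropped from Theorem 2. Since $\delta\in\mathfrak m^n$, the same example shows that $\mathfrak m^{n+1}$ cannot be replaced by $\mathfrak m^n$.

## 3. Singularities of DAG varieties

The variety $X_G$ is smooth wherever all principal minors are nonzero [15, Theorem 1(c)]. Sullivant conjectured that $R_G=\mathbb C[\Sigma]/\mathfrak p_G$ is always normal and Cohen–Macaulay [17, Conjecture 3.4]. He proved this for trees and verified it on at most five nodes. Our counterexample adapts the obstruction to normality of edge rings given by two disjoint odd cycles [12, 16].

Let $G_0$ have nodes $0,1,\dots,6$, together with nine nodes $u_{ij}$ for $i\in\{1,2,3\}$ and $j\in\{4,5,6\}$. Its edges are

$$0\to i\quad(1\le i\le6),\qquad i\leftarrow u_{ij}\to j.$$

**Theorem 3.** *The ring $R_{G_0}$ is neither normal nor Cohen–Macaulay.*

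*Proof.* View $R=R_{G_0}$ as a subring of $\mathbb C[\omega,\lambda]$, and write $\omega=\omega_0$ and $\lambda_i=\lambda_{0i}$. Then $\sigma_{00}=\omega$, $\sigma_{0i}=\omega\lambda_i$ and $\sigma_{0u_{ij}}=0$. For distinct $i,j\in\{1,\dots,6\}$,

$$\sigma_{ij}=\begin{cases}\omega\lambda_i\lambda_j&\text{if $i,j$ lie in the same triple,}\\ \omega\lambda_i\lambda_j+\omega_u\lambda_{ui}\lambda_{uj}&\text{otherwise, where }u=u_{ij}.\end{cases}$$

Put $f=\omega^3\lambda_1\cdots\lambda_6$. It has multidegree $e_1+\dots+e_6$. In that multidegree, $R$ is spanned by the products $\sigma_{ab}\sigma_{cd}\sigma_{gh}$ over perfect matchings of $\{1,\dots,6\}$. Every such matching contains a pair joining the two triples.

Set $\omega=\lambda_i=1$ and $\omega_u\lambda_{ui}\lambda_{uj}=-1$ for all $u=u_{ij}$. All these products then vanish, while $f=1$. Hence $f\notin R$.

On the other hand, with $u=u_{14}$,

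$$\begin{aligned}f^2&=\sigma_{12}\sigma_{13}\sigma_{23}\sigma_{45}\sigma_{46}\sigma_{56},\\ \sigma_{00}f&=\sigma_{01}\sigma_{04}\sigma_{23}\sigma_{56},\\ \sigma_{01}f&=\sigma_{12}\sigma_{13}\sigma_{04}\sigma_{56},\\ \sigma_{uu}f&=(\sigma_{uu}\sigma_{14}-\sigma_{u1}\sigma_{u4})\sigma_{23}\sigma_{56}.\end{aligned}$$

The first two identities show that $f$ is integral over $R$ and lies in its fraction field. So $R$ is not normal.

Let $\mathfrak c=\{g\in R:gf\in R\}$, a proper ideal. By the identities and symmetry, $\mathfrak c$ contains $\sigma_{uu}$ and the ideal $\mathfrak n$ generated by all $\sigma_{0v}$. The ideal $\mathfrak n$ is the sum of the graded pieces whose multidegree involves $e_0$. The remaining pieces form a subring isomorphic to $R/\mathfrak n$, so $\mathfrak n$ is prime. It is nonzero and does not contain $\sigma_{uu}$. Therefore $\mathfrak c$ has height at least two.

If $R$ were Cohen–Macaulay, $\mathfrak c$ would contain a regular sequence $g_1,g_2$. The equation $g_2(g_1f)=g_1(g_2f)$ in $R$ would give $g_1f\in g_1R$. Then $f\in R$, a contradiction. ∎

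We now show that the failure of normality is typical. The same argument settles Sullivant's next conjecture.

Let $\tilde J_G$ be generated by the $(|C|+1)$-minors of $\sigma_{AC,BC}$, over all disjoint $A,B,C$ such that $C$ $d$-separates $A$ from $B$. Thus $J_G\subset\tilde J_G\subset\mathfrak p_G$. Conjecture 3.5 of [17] asserts that the proportion of DAGs with $\tilde J_G=\mathfrak p_G$ tends to zero.

Call $H$ an *interval* of $G$ if it is induced on consecutive nodes of some topological order.

**Proposition 5.** *Let $H$ be an interval of $G$. If $R_G$ is normal, then so is $R_H$. If $\tilde J_G=\mathfrak p_G$, then $\tilde J_H=\mathfrak p_H$.*

*Proof.* Let $W$ be the node set of $H$, let $U$ be the set of earlier nodes, and put $d=|\sigma_{UU}|$. Define ring maps

$$\mathbb C[\sigma_{WW}]\xrightarrow{\ \alpha\ }\mathbb C[\Sigma][1/d]\xrightarrow{\ \beta\ }\mathbb C[\sigma_{WW}]$$

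by $\alpha(\sigma_{WW})=\sigma_{WW}-\sigma_{WU}\sigma_{UU}^{-1}\sigma_{UW}$ and $\beta(\sigma)=\sigma_{WW}\oplus I$. Then $\beta\alpha$ is the identity and $\beta(d)=1$.

In the model of $G$, the conditional covariance of the variables in $W$ given those in $U$ is

$$(I-\Lambda_{WW})^{-T}\Omega_{WW}(I-\Lambda_{WW})^{-1}.$$

So $\alpha(\mathfrak p_H)\subset\mathfrak p_G[1/d]$. Also $x\oplus I\in X_G$ for $x\in X_H$, so $\beta(\mathfrak p_G)\subset\mathfrak p_H$. It follows that $\beta(\mathfrak p_G)=\mathfrak p_H$ and that $R_H$ is a retract of $R_G[1/d]$.

Suppose $R_G$ is normal, and let $p/q$ be a fraction integral over $R_H$. Then $\alpha(p)=y\,\alpha(q)$ for some $y\in R_G[1/d]$. Applying $\beta$ gives $p/q=\beta(y)\in R_H$.

For the second claim, let primes denote intersection with $W$. Under $\beta$, the matrix $\sigma_{AC,BC}$ becomes the direct sum of $\sigma_{A'C',B'C'}$ and an identity matrix of size $|C\setminus W|$, with some zero rows and columns added. Each $(|C|+1)$-minor therefore becomes zero or, up to sign, a minor of $\sigma_{A'C',B'C'}$ of size at least $|C'|+1$. By the first consequence of (F3), $\beta(\tilde J_G)\subset\tilde J_H$. If $\tilde J_G=\mathfrak p_G$, this gives $\mathfrak p_H\subset\tilde J_H$. ∎

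**Proposition 6.** *Fix a DAG $H$. The proportion of DAGs on $n$ nodes having no interval that is a copy of $H$ is exponentially small in $n$. This holds for both labeled and unlabeled graphs.*

*Proof.* Choose a labeled DAG uniformly at random, and sort it by repeatedly deleting a uniformly chosen source. Name each node by its position. This gives a random graph $Q$ on $[n]$ with all edges directed forward. Its law is proportional to $\prod_b1/S_b(Q)$, where $S_b(Q)$ is the number of sources of $Q[\{b,\dots,n\}]$.

Let $H^+$ be a topologically sorted copy of $H$ with a new first node that is a parent of all the others. Let $q$ be its number of nodes. Take $\lfloor n/q\rfloor$ disjoint blocks of $q$ consecutive positions.

Suppose we replace the edges inside one block by those of $H^+$. For $b$ at or before the first position of the block, $S_b$ does not increase. For $b$ after the block, it is unchanged. For the other $q-1$ values of $b$, it increases by at most $q-1$, and so by a factor of at most $q$.

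Hence, conditionally on all edges not inside the block, the block induces $H^+$ with probability at least $\rho=2^{-\binom q2}q^{-(q-1)}$. The probability that no block does so is at most $(1-\rho)^{\lfloor n/q\rfloor}$. This proves the labeled case.

For unlabeled graphs we use that automorphisms are rare (compare [14]). Let $a_n$ be the number of labeled DAGs. Adding a sink shows that $a_k\ge2^{k-1}a_{k-1}$.

Let $\pi$ move $m\ge2$ nodes. Delete $\lceil m/2\rceil$ of them, keeping at least one node from each cycle of $\pi$. A DAG fixed by $\pi$ is determined by its restrictions to the undeleted nodes and to the moved nodes. There are at most $m!\,2^{m^2/4}$ choices for the second restriction. Indeed, the cycles can be sorted by depth, edges go from earlier to later cycles, and each orbit of possible edges has size at least two. So $\pi$ fixes at most

$$a_{n-\lceil m/2\rceil}\,m!\,2^{m^2/4}\le a_n\,m!\,2^{-m(n-2)/8}$$

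DAGs. At most $n^m$ permutations move $m$ nodes, so the sum over all $\pi\ne1$ is an exponentially small fraction of $a_n$. Burnside's lemma, applied to the DAGs with no copy of $H$ as an interval, gives the unlabeled case. ∎

**Theorem 4.** *For all but an exponentially small proportion of DAGs on $n$ nodes, $R_G$ is not normal and $\tilde J_G\ne\mathfrak p_G$.*

*Proof.* The Verma graph $H$, with edges $1\to3$, $1\to5$, $2\to3$, $2\to4$, $3\to4$ and $4\to5$, has $\tilde J_H\ne\mathfrak p_H$ [17, Section 2]. Apply Propositions 5 and 6 to $H$ and to $G_0$. ∎

Thus the saturation used in [15] to obtain $\mathfrak p_G$ is necessary for almost every DAG, although neither Theorem 1 nor Theorem 2 requires it.

We leave three questions open: 1) *is $D(n)=L_n$ for every $n\ge2$?* 2) *does the Cohen–Macaulay property also fail for almost every DAG?* 3) *does the boundary classify models with hidden variables, such as those of [11, 13], or models with directed cycles [8]?*
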